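\documentclass{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\bs}{\backslash}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title{Hecke eigenvalues of Siegel modular forms (mod $p$)\\ from a single Hecke orbit}
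\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Extending a result of Serre in genus one, \citet{ghitza} showed that Siegel modular forms (mod $p$) and algebraic modular forms (mod $p$) on $\GU_g(B)$ carry the same systems of Hecke eigenvalues. Here $B=\End(E)\otimes\Q$ for a supersingular elliptic curve $E$. We give a short proof, valid for every prime and every genus. Both inclusions come from evaluating modular forms on a prime-to-$p$ Hecke orbit: that of $E^g$ in one direction, and that of an infinitesimal deformation of $E^g$ in the other.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p$ be a prime, let $g\geq 1$, and let $N\geq 3$ be prime to $p$. Choose a supersingular elliptic curve $E$ over $k:=\overline{\F}_p$, and put $\oh:=\End(E)$ and $B:=\oh\otimes\Q$. Our aim is a simpler proof of the following theorem, due to \citet{serre} for $g=1$ and to \citet{ghitza} for $g>1$.

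\begin{thm}\label{thm:main}
Let $U:=U_p\times\prod_{\ell\neq p}U_\ell(N)$, where
\[
U_p:=\ker\bigl(\GU_g(\oh_p)\to\GU_g(\F_{p^2})\bigr),\qquad
U_\ell(N):=\{x\in\GU_g(\oh_\ell):x\equiv 1\bmod N\}.
\]
A system of Hecke eigenvalues occurs in the Siegel modular forms (mod $p$) of genus $g$, level $N$ and some weight if and only if it occurs in the algebraic modular forms (mod $p$) on $\GU_g(B)$ of level $U$ and some weight.
\end{thm}

Here is the argument. Taken over all weights, Siegel forms amount to functions on the frame bundle $Y$ of the Hodge bundle, and algebraic forms amount to functions on a finite double coset space $\Omega$. By weak approximation, $\Omega$ is the Hecke orbit of one point of $Y$ lying over $E^g$. Since $Y$ is quasi-affine, every function on $\Omega$ extends to $Y$, and this gives one inclusion. In the other direction, an eigenfunction on $Y$ may vanish on $\Omega$, but it is nonzero on the orbit of some infinitesimal deformation of $E^g$. There it defines an algebraic eigenform of deeper level at $p$. The two levels differ by a finite $p$-group, and a fixed vector of this group is an eigenform of level $U$.

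What is saved by arguing this way? Earlier proofs contain three steps that we can omit.
\begin{enumerate}
\item \emph{Describing a whole locus.} Ghitza parametrizes all superspecial points, using the classification of quaternion hermitian forms and of quasi-polarized Dieudonn\'e modules. The generalizations by \citet{reduzzi} and \citet{ty}, for $p>2$, use Rapoport--Zink uniformization. We compute only the stabilizer of a point, and never ask which points lie in its orbit.
\item \emph{Changing the weight of a form that vanishes on the locus.} Serre divides by the Hasse invariant, as do \citet{howe} for modular curves (mod $p$) and \citet{fg} for Shimura curves. Ghitza and Reduzzi use the Kodaira--Spencer isomorphism. Terakado and Yu rely on the work of \citet{gk} on Hasse invariants of strata. We use only the factorization of multiplication by $p$ through Frobenius.
\item \emph{Lifting weights and sections.} Ghitza uses Steinberg's theorems and Serre vanishing. For us the Chinese remainder theorem is enough.
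\end{enumerate}
Beyond textbook material we quote three results: the finiteness of $\Omega$, the list of components of the moduli space, and the theorem on its minimal compactification. All three are already inputs to Ghitza's paper. Unlike Serre's method, ours does not relate the weights on the two sides; Theorem~\ref{thm:main} makes no assertion about this.

Several ideas are borrowed. Evaluation at supersingular points and the use of fixed vectors of $p$-groups go back to Serre, and looking at infinitesimal neighbourhoods of superspecial points to Ghitza. Terakado and Yu already embed the double coset space in a principal bundle, and Howe also evaluates forms on such a space. The lifting of endomorphisms in Proposition~\ref{prop:stab} is a case of Drinfeld's rigidity lemma \citep[Lemma 1.1.3]{katz81}. What we believe to be new is the use of weak approximation in place of step 1, and of deformed orbits in place of step 2.

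Section~\ref{sect:prelim} gives the definitions and determines the stabilizers. Section~\ref{sect:orbit} constructs the orbit of a deformation, and \S\ref{sect:main} deduces the theorem.

\section{Preliminaries}\label{sect:prelim}

We write $\A_f$ for the finite ad\`eles and $\A_f^p$ for those away from $p$. A system of eigenvalues $\chi$, with values in $k$, \emph{occurs} in a space if that space has a nonzero vector $f$ with $Tf=\chi(T)f$ for all the Hecke operators $T$ at primes $\ell\nmid pN$.

\subsection{Algebraic modular forms}

By Deuring's theory, $B$ is the quaternion algebra ramified at $p$ and $\infty$, the order $\oh$ is maximal, and $\oh_\ell=\End(T_\ell E)$ for $\ell\neq p$. If $\pi$ is a uniformizer of $\oh_p$, then $\oh_p/\pi\oh_p=\F_{p^2}$. The reduced norm $B_p^\times\to\Q_p^\times$ is surjective. See \citet[Chapters 13 and 42]{voight}.

Let $x^*$ denote the conjugate transpose of $x$, and let $G:=\GU_g(B)$ be the $\Q$-group of matrices for which $\nu(x):=x^*x$ is an invertible central scalar. Put
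\[
\Omega:=U\bs G(\A_f)/G(\Q),\qquad G^p:=G(\A_f^p),\qquad K:=\prod_{\ell\neq p}U_\ell(N),\qquad \Gamma:=G(\Q)\cap U_p.
\]
The set $\Omega$ is finite \citep[Proposition 4.3]{gross}. We write $k[\Omega]$ for the space of functions $\Omega\to k$.

The finite group $\Delta:=\GU_g(\oh_p)/U_p=\GU_g(\F_{p^2})$ acts on $\Omega$ by left translation. A weight is an irreducible representation $\tau$ of $\Delta$ on a vector space $W$ over a field $F$. Gross takes $F=\F_p$, Ghitza also considers $F=k$, and we allow either choice. The \emph{algebraic modular forms} of weight $\tau$ are the elements of
\[
M(\tau,U):=\{f:\Omega\to W\ :\ f(\delta x)=\tau(\delta)f(x)\text{ for }\delta\in\Delta\}.
\]
Eigenforms are sought in $M(\tau,U)\otimes_Fk$, the space of equivariant maps $\Omega\to W\otimes_Fk$.

For $\ell\nmid pN$ and $h\in G(\Q_\ell)$, put $H:=\GU_g(\oh_\ell)$ and define the Hecke operator $T_h$ by
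\begin{equation}\label{eq:hecke-alg}
(T_hf)(x):=\sum_if(h_ix),\qquad HhH=\coprod_iHh_i.
\end{equation}
The same formula defines $T_h$ on functions on $K\bs G^p$, where it commutes with right translations.

The next lemma is a classical case of weak approximation. We include the usual proof by the Cayley transform.

\begin{lem}\label{lem:dense}
The group $G(\Q)$ is dense in $G(\Q_p)$.
\end{lem}
\begin{proof}
The closure of $G(\Q)$ is a subgroup containing $bI$ for all $b\in B_p^\times$. As the reduced norm is surjective, it suffices to approximate an element $x$ with $x^*x=1$.

For any square matrix $x$ over $B_p$ there is $d=\diag(\pm1,\dots,\pm1)$ with $d+x$ invertible: in Gaussian elimination, choose each sign in turn to make the pivot nonzero. Since $d\in G(\Q)$, we may replace $x$ by $dx$ and assume that $1+x$ is invertible. Then $s:=(1-x)(1+x)^{-1}$ satisfies $s^*=-s$ and $x=(1-s)(1+s)^{-1}$. If $s'\in M_g(B)$ is skew-hermitian and close to $s$, then $(1-s')(1+s')^{-1}$ lies in $G(\Q)$ and is close to $x$.
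\end{proof}

\begin{cor}\label{cor:omega}
The inclusion $G^p\subset G(\A_f)$ induces a bijection $K\bs G^p/\Gamma\to\Omega$ compatible with the $T_h$.
\end{cor}
\begin{proof}
As $U_p$ is open, the lemma gives $G(\Q_p)=U_pG(\Q)$, so the map is surjective. Suppose that $x,x'\in G^p$ and $x'\in Ux\gamma$ with $\gamma\in G(\Q)$. The component at $p$ shows that $\gamma\in\Gamma$, so the map is injective. Compatibility is clear from~\eqref{eq:hecke-alg}.
\end{proof}

\subsection{Siegel modular forms and the frame bundle}

All our \emph{quasi-isogenies} are prime to $p$, that is, they are invertible elements of $\Hom(A,A')\otimes\Z_{(p)}$. They induce isomorphisms on invariant differentials.

Let $A_0:=E^g$, with its product polarization $\lambda_0$, and let $\Lambda:=\prod_{\ell\neq p}T_\ell A_0$. On $\End(A_0)=M_g(\oh)$ the Rosati involution is $x\mapsto x^*$. Hence $G^p$ is the group of similitudes of the Weil pairing on $\Lambda\otimes\Q$, and $K$ consists of those that preserve $\Lambda$ and act trivially on $\Lambda/N\Lambda$. We fix a symplectic basis of $\Lambda$, so that $G(\Q_\ell)=\GSp_{2g}(\Q_\ell)$ and $H=\GSp_{2g}(\Z_\ell)$.

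Let $X$ be the smooth $k$-scheme classifying principally polarized abelian schemes $(A,\lambda)$ of dimension $g$ with a level structure, that is, a symplectic similitude $\alpha:A[N]\xrightarrow{\sim}\Lambda/N\Lambda$. Let $\E$ be the Hodge bundle of invariant differentials, and let $\omega:=\det\E$. We quote two facts from \citet[IV.5.10 and V.2.5]{fc}.
\begin{itemize}
\item[(S1)] The connected components of $X$ are the fibres of the map $X\to(\Z/N\Z)^\times$ given by the multiplier of $\alpha$.
\item[(S2)] $X$ is a dense open subscheme of a normal projective $k$-scheme $X^*$, its complement has codimension $g$, and $\omega$ extends to an ample invertible sheaf on $X^*$. (Take the normalization of the special fibre of the minimal compactification.)
\end{itemize}

Let $Y\to X$ be the $\GL_g$-torsor classifying quadruples $(A,\lambda,\alpha,\eta)$, where the \emph{frame} $\eta$ is an isomorphism from the bundle of invariant differentials to the trivial bundle of rank $g$. Write $k[Y]$ for the ring of global functions on $Y$. For a rational representation $\rho:\GL_g\to\GL(W)$ over $k$, the \emph{Siegel modular forms} of weight $\rho$ are the sections of the associated bundle $\E_\rho$:
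\[
M_\rho:=H^0(X,\E_\rho)=\{f:Y\to W\text{ regular}\ :\ f(my)=\rho(m)f(y)\text{ for }m\in\GL_g\}.
\]
For $g=1$ this allows poles at the cusps; see \S\ref{sect:genus1}.

Let $\ell\nmid pN$. An \emph{$\ell$-quasi-isogeny} $\psi:(A,\lambda)\to(A',\lambda')$ is an invertible element of $\Hom(A,A')\otimes\Z[1/\ell]$ that respects the principal polarizations up to a power of $\ell$. Its \emph{type} is the double coset $HhH$ of its matrix in symplectic bases of the $\ell$-adic Tate modules. Those of a given type form a finite \'etale correspondence on $X$, which lifts to $Y$ by transporting frames. Pullback and trace define commuting Hecke operators on $k[Y]$ and on each $M_\rho$:
\begin{equation}\label{eq:hecke-geo}
(T_hf)(A,\lambda,\alpha,\eta)=\sum_{\psi\text{ of type }HhH}f(A',\lambda',\alpha\circ\psi^{-1},\eta\circ\psi^*).
\end{equation}
Here $\psi$ is taken up to isomorphism of its target. The formula holds for points with values in any finite local $k$-algebra, because finite \'etale covers of such a ring are split. The $T_h$ commute with $\GL_g$. (The opposite convention for correspondences relabels $T_h$ as $T_{h^{-1}}$ in both \eqref{eq:hecke-alg} and \eqref{eq:hecke-geo}.)

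\subsection{Deformations of $E^g$}

Let $R$ be a finite local $k$-algebra. For an abelian scheme $A$ over $R$, let $\Lambda(A)$ be the prime-to-$p$ Tate module of its closed fibre. Recall two basic facts.
\begin{itemize}
\item[(A1)] A homomorphism of abelian schemes over $R$ is determined by its closed fibre \citep[Corollary 6.2]{git}.
\item[(A2)] For $p\nmid m$ the group scheme $A[m]$ is \'etale, hence constant. So a quasi-isogeny $\phi:A\to A'$ that maps $\Lambda(A)$ onto $\Lambda(A')$ is an isomorphism. Indeed, if $m\phi$ is a homomorphism, then it kills $A[m]$ and is divisible by $m$; the same applies to $\phi^{-1}$.
\end{itemize}

A \emph{deformation} over $R$ is a triple $D=(A,\lambda,\eta)$, where $(A,\lambda)$ is a principally polarized abelian scheme over $R$ whose closed fibre is identified with $(A_0,\lambda_0)$, and $\eta$ is any frame. Thus $\Lambda(A)=\Lambda$. Let $\Gamma_D$ be the group of quasi-isogenies $A\to A$ that fix $\eta$ and preserve $\lambda$ up to a rational factor. By (A1), reduction identifies $\Gamma_D$ with a subgroup of $G(\Q)$.

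\begin{prop}\label{prop:stab}
Let $D$ be a deformation over $R$.
\begin{itemize}
\item[(a)] If $R=k$, then $\Gamma_D=\Gamma$.
\item[(b)] In general, $\Gamma_D$ contains a normal subgroup $\Gamma'$ of $\Gamma$ such that $\Gamma/\Gamma'$ is a finite $p$-group.
\end{itemize}
\end{prop}
\begin{proof}
(a) The action of $\oh$ on the invariant differentials of $E$ gives a ring homomorphism $\oh_p/p\oh_p=\oh/p\oh\to k$. It kills the nilpotent element $\pi$ and is injective on the field $\oh_p/\pi\oh_p$. So an element of $G(\Q)\cap\GL_g(\oh\otimes\Z_{(p)})$ fixes $\eta$ exactly when it is congruent to $1$ modulo $\pi$.

(b) Choose a power $q$ of $p$ such that the maximal ideal $\mathfrak{m}$ of $R$ satisfies $\mathfrak{m}^q=0$. The $q$-th power map of $R$ then factors through $k$, so the Frobenius twist $A^{(q)}$ is the constant abelian scheme $A_0^{(q)}\otimes_kR$. Let $\Fr$ and $\Ver$ be the iterated Frobenius and Verschiebung, so that $\Ver\circ\Fr=q$. For $b\in\End(A_0)$, the composite
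\[
A\xrightarrow{\ \Fr\ }A_0^{(q)}\otimes_kR\xrightarrow{\ b^{(q)}\otimes1\ }A_0^{(q)}\otimes_kR\xrightarrow{\ \Ver\ }A
\]
is an endomorphism of $A$ whose closed fibre is $\Ver\circ\Fr\circ b=qb$.

Let $\Gamma'$ be the kernel of $\Gamma\to\GL_g(\oh/pq\oh)$. The image lies in the group of matrices congruent to $1$ modulo $\pi$, which is a finite $p$-group. Any $\gamma\in\Gamma'$ has the form $1+pqb$ with $b\in\End(A_0)\otimes\Z_{(p)}$. We have just seen that $qb$ lifts to some $c\in\End(A)\otimes\Z_{(p)}$. Then $1+pc$ lifts $\gamma$, and it fixes $\eta$ because $p=0$ in $R$. By (A1), it multiplies $\lambda$ by $\nu(\gamma)$ and is inverse to the corresponding lift of $\gamma^{-1}$. Hence $\gamma\in\Gamma_D$.
\end{proof}

\section{Construction of the orbit}\label{sect:orbit}

Fix a deformation $D=(A,\lambda,\eta)$ over $R$. We attach to each $x\in G^p$ a point $D_x\in Y(R)$, by the usual dictionary between lattices and quasi-isogenies \citep[compare][\S5]{kottwitz}.

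Choose $m$ prime to $p$ with $\Lambda\subset m^{-1}x^{-1}\Lambda$. By (A2), the finite group $m^{-1}x^{-1}\Lambda/\Lambda$ is a constant subgroup scheme of $A$. Let $A_x$ be the quotient, and let $\phi_x:A\to A_x$ be $m^{-1}$ times the quotient map. This quasi-isogeny takes $x^{-1}\Lambda$ onto $\Lambda(A_x)$, so we get an isomorphism
\[
\beta_x:=x\circ\phi_x^{-1}:\Lambda(A_x)\xrightarrow{\ \sim\ }\Lambda.
\]
Let $c\in\Z_{(p)}^\times$ be the positive rational number with $\nu(x)\in c\prod_{\ell\neq p}\Z_\ell^\times$, and define $\lambda_x$ by $\phi_x^\vee\lambda_x\phi_x=c\lambda$. The Weil pairing of $\lambda_x$ is perfect on $\Lambda(A_x)$, so $\lambda_x$ is an isomorphism by (A2). As $c>0$, it is a principal polarization. Put
\[
D_x:=(A_x,\ \lambda_x,\ \beta_x\bmod N,\ \eta\circ\phi_x^*)\in Y(R).
\]
By (A2) this point does not depend on $m$. If $x\Lambda=\Lambda$, it is simply $(A,\lambda,x\bmod N,\eta)$.

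\subsection{The fibres}

\begin{lem}\label{lem:fibres}
We have $D_{x'}=D_x$ if and only if $x'\in Kx\Gamma_D$.
\end{lem}
\begin{proof}
Every quasi-isogeny $\iota:A_{x'}\to A_x$ has the form $\phi_x\gamma\phi_{x'}^{-1}$ for a unique quasi-isogeny $\gamma:A\to A$, and
\[
\beta_x\circ\iota\circ\beta_{x'}^{-1}=x\gamma x'^{-1}.
\]
The map $\iota$ respects the frames, and the polarizations up to a rational factor, exactly when $\gamma\in\Gamma_D$. For such $\gamma$, (A2) shows that $\iota$ is an isomorphism respecting the level structures exactly when $x\gamma x'^{-1}\in K$. The rational factor is then $1$, since both polarizations are principal.
\end{proof}

\subsection{Compatibility with the Hecke action}

For $f\in k[Y]$, the lemma allows us to define a function
\[
r_Df:K\bs G^p/\Gamma_D\longrightarrow R,\qquad x\longmapsto f(D_x).
\]

\begin{lem}\label{lem:hecke}
The map $r_D$ commutes with the Hecke operators.
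\end{lem}
\begin{proof}
Write $HhH=\coprod_iHh_i$. By (A2), an $\ell$-quasi-isogeny $\psi:A_x\to A'$ is determined, up to isomorphism of its target, by the lattice $\beta_x\psi^{-1}\Lambda(A')$. It has type $HhH$ exactly when this lattice is one of the distinct lattices $h_i^{-1}\Lambda$. So at the point $D_x$, the sum~\eqref{eq:hecke-geo} runs over the maps $\psi_i:=\phi_{h_ix}\phi_x^{-1}$, which satisfy $\beta_{h_ix}\psi_i=h_i\beta_x$. As $h_i$ is trivial at the primes dividing $N$, the map $\psi_i$ carries the level structure of $D_x$ to that of $D_{h_ix}$. It does the same for the frames, by their definition. Therefore $(T_hf)(D_x)=\sum_if(D_{h_ix})$, which is~\eqref{eq:hecke-alg}.
\end{proof}

\section{Restriction to the orbit}\label{sect:main}

\subsection{Removing the weights}

\begin{lem}\label{lem:weights}
A system of eigenvalues occurs in some $M_\rho$ if and only if it occurs in $k[Y]$, and then $\rho$ may be taken irreducible. It occurs in some $M(\tau,U)\otimes_Fk$ if and only if it occurs in $k[\Omega]$.
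\end{lem}
\begin{proof}
The Hecke operators act coordinate by coordinate, so a nonzero coordinate of a vector-valued eigenform is a scalar eigenfunction.

For the converse, recall that the ring of functions on a variety with an action of $\GL_g$ is a union of finite-dimensional rational representations. If $W\subset k[Y]$ is such a representation, then
\[
\ev_W:Y\longrightarrow W^\vee,\qquad y\longmapsto\bigl(w\mapsto w(y)\bigr)
\]
is a modular form of weight $W^\vee$. A nonzero eigenspace in $k[Y]$ is stable under $\GL_g$, so it contains an irreducible $W$. Then $\ev_W$ is a nonzero eigenform with the same eigenvalues.

Likewise, a nonzero eigenspace in $k[\Omega]$ contains an irreducible $F[\Delta]$-submodule $W$. The evaluation map $\Omega\to\Hom_F(W,k)=W^\vee\otimes_Fk$ is the required eigenform.
\end{proof}

\begin{lem}\label{lem:functions}
\
\begin{itemize}
\item[(a)] Every $k$-valued function on a finite subset of $Y(k)$ extends to an element of $k[Y]$.
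\item[(b)] If $g>1$, every $f\in k[Y]$ lies in a finite-dimensional Hecke-stable subspace.
\end{itemize}
\end{lem}
\begin{proof}
(a) The morphism $Y\to X$ is affine, so the pullback of $\omega$ to $Y$ is ample. This pullback is trivialized by $\det\eta$, so $Y$ is quasi-affine \citep[5.1.2 and 5.1.12]{ega}. Distinct points of $Y(k)$ therefore define distinct maximal ideals of $k[Y]$, and the Chinese remainder theorem applies.

(b) We first recall why $M_\rho$ is finite-dimensional. Extend $\E_\rho$ to a coherent sheaf on $X^*$ and take the double dual. This sheaf is reflexive, $X^*$ is normal, and the boundary has codimension $g\geq2$. Hence $M_\rho$ is its space of sections over the projective scheme $X^*$.

Now choose a finite-dimensional representation $W\subset k[Y]$ containing $f$. The coordinates of all forms of weight $W^\vee$ span a finite-dimensional Hecke-stable subspace of $k[Y]$. It contains $f$, because the coordinates of $\ev_W$ span $W$.
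\end{proof}

\subsection{Proof of the theorem}

By Lemma~\ref{lem:weights}, Theorem~\ref{thm:main} is equivalent to the following statement.

\begin{thm}
The same systems of Hecke eigenvalues occur in $k[Y]$ and in $k[\Omega]$.
\end{thm}
\begin{proof}
We identify $\Omega$ with $K\bs G^p/\Gamma$ by Corollary~\ref{cor:omega}.

Let $f\in k[Y]$ be a nonzero eigenfunction with system $\chi$. Choose a connected component of $Y$ on which $f$ is not identically zero. By (S1) and the connectedness of $\GL_g$, it contains a point $y=(A_0,\lambda_0,x\bmod N,\eta_0)$, where $x=\diag(I_g,uI_g)$ for a suitable $u\in\prod_{\ell\neq p}\Z_\ell^\times$. The component is smooth, hence integral, so the germ of $f$ at $y$ is nonzero. By Krull's intersection theorem, $f$ has nonzero image in $R:=\mathcal{O}_{Y,y}/\mathfrak{m}_y^n$ for some $n$.

The canonical $R$-point of $Y$ is a quadruple $(A,\lambda,\alpha,\eta)$ with closed fibre $y$. Thus $D:=(A,\lambda,\eta)$ is a deformation, and the quadruple is $D_x$ because $A[N]$ is constant. It follows that $r_Df\neq0$. Take $\Gamma'\subset\Gamma_D$ as in Proposition~\ref{prop:stab}(b). Composing $r_Df$ with a suitable linear form $R\to k$ and using Lemma~\ref{lem:hecke}, we find that the space
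\[
\{\varphi:K\bs G^p/\Gamma'\to k\ :\ T_h\varphi=\chi(T_h)\varphi\text{ for all }h\}
\]
is nonzero. The finite $p$-group $\Gamma/\Gamma'$ acts on it by right translation. Since $k$ has characteristic $p$, there is a nonzero fixed vector, and this is an eigenfunction on $\Omega$ with system $\chi$.

Conversely, let $\varphi\in k[\Omega]$ be a nonzero eigenfunction with system $\chi$. Take $D=(A_0,\lambda_0,\eta_0)$ over $k$, with any frame $\eta_0$. By Proposition~\ref{prop:stab}(a) and Lemma~\ref{lem:fibres}, the map $x\mapsto D_x$ embeds the finite set $\Omega$ in $Y(k)$. Assume $g>1$; the change needed for $g=1$ is given in \S\ref{sect:genus1}. By Lemma~\ref{lem:functions}, $\varphi=r_Df$ for some $f$ lying in a finite-dimensional Hecke-stable subspace $L\subset k[Y]$. Decompose $L$ into generalized eigenspaces for the commuting operators $T_h$. By Lemma~\ref{lem:hecke}, $r_D$ maps each of them into the corresponding generalized eigenspace of $k[\Omega]$. The one belonging to $\chi$ is therefore nonzero, and so it contains an eigenvector.
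\end{proof}

\subsection{The case of genus one}\label{sect:genus1}

The assumption $g>1$ entered only through Lemma~\ref{lem:functions}(b). For $g=1$, replace $k[Y]$ in the last paragraph by the subalgebra
\[
P:=\bigoplus_{n\geq0}H^0(X^*,\omega^n)
\]
of forms holomorphic at the cusps. Its summands are finite-dimensional and Hecke-stable \citep[\S1.11]{katz73}. Since $\omega^n$ is very ample for all large $n$, the algebra $P$ separates points of $Y(k)$ lying over distinct points of $X$. Two distinct points in one fibre differ by a scalar $a\neq1$. They are separated by any form that does not vanish on the fibre and has weight $n$ with $a^n\neq1$, and such forms exist for the same reason.

Thus both parts of Lemma~\ref{lem:functions} hold for $P$, and every system occurring in $k[\Omega]$ occurs in some $H^0(X^*,\omega^n)$. This proves Theorem~\ref{thm:main} in genus one, with or without the condition of holomorphy at the cusps.

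\end{document}
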